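\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Cosmetic surgeries on cable knots]{Cosmetic surgeries on cable knots: both orientations and other ambient manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that distinct Dehn surgeries on a cable of a non-trivial knot in $S^3$ are never homeomorphic, even by an orientation-reversing map. We also study Gordon's cosmetic surgery conjecture in an arbitrary closed oriented $3$-manifold. We prove it for composite knots, for knots with graph manifold exterior, and for $(p,q)$-cables of null-homologous knots with $(p,q)\ne(\pm1,2)$. In general, we reduce it to exteriors whose outer JSJ-piece is hyperbolic.
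\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in a closed oriented $3$-manifold $Y$, and write $Y_r(K)$ for the result of surgery with slope $r$. Two distinct slopes form a \emph{purely cosmetic} pair if there is an orientation-preserving homeomorphism between the surgered manifolds, and a \emph{chirally cosmetic} pair if there is an orientation-reversing one. We use the same terms for the Dehn fillings $X(\alpha)$ of a \emph{knot manifold} $X$, that is, a compact connected oriented irreducible $3$-manifold whose boundary is an incompressible torus.

Chirally cosmetic pairs are not rare. In $S^3$ they occur on amphichiral knots and on the torus knots $T_{2,n}$ \cite{Mathieu,Rong}, and Ren \cite{RenFam} has found them on infinitely many chiral hyperbolic knots. Purely cosmetic pairs are expected to come only from symmetries.

\begin{conj}[Cosmetic surgery conjecture \cite{Gordon90}]\label{conj}
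If $\alpha,\beta$ is a purely cosmetic pair on a knot manifold $X$, then some homeomorphism of $X$ takes $\alpha$ to $\beta$.
\end{conj}

Most work on this conjecture concerns $S^3$. Tao proved it there for cable knots \cite{Tao} and for composite knots \cite{TaoSum}. Ni and Wu \cite{NiWu}, Hanselman \cite{Hanselman}, and Daemi, Lidman and Miller Eismeier \cite{DLM} narrowed the possible slopes to $\pm2$, and Ren \cite{RenSat} reduced the problem to hyperbolic knots. A recent preprint of OpenAI \cite{OpenAI}, which we do not use, presents a proof for all knots in $S^3$. Less is known in other manifolds. Rong \cite{Rong} studied Seifert fibered exteriors, and Matignon \cite{Matignon} studied non-hyperbolic knots in lens spaces and atoroidal Seifert manifolds. There are Floer-theoretic results for $L$-spaces \cite{Wu,Gainullin}, and Lee \cite{Lee} has recently treated manifolds with finite fundamental group.

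In this article, we extend Tao's theorem on cable knots in two directions. Write $C_{p,q}(J)$ for the cable of $J$ that winds $q\ge2$ times along the longitude and $p$ times along the meridian. Our first result removes the hypothesis on orientations.

\begin{theorem}\label{mainS3}
Let $J$ be a non-trivial knot in $S^3$ and let $K=C_{p,q}(J)$. If $S^3_r(K)$ and $S^3_s(K)$ are homeomorphic, with either orientation, then $r=s$.
\end{theorem}

The knots $T_{2,n}$ show that $J$ must be non-trivial. The closest earlier result is due to Ito \cite{Ito}. He excluded chirally cosmetic pairs when $q\neq2$, when $K$ is an iterated torus knot, and when $q=2$ under conditions on the JSJ-pieces or the Conway polynomial of $J$. Theorem \ref{mainS3} settles all the remaining cases.

Our second result removes the hypothesis on the ambient manifold. The \emph{outer piece} of a knot manifold $X$ is the JSJ-piece containing $\partial X$. A \emph{cable space} is a Seifert manifold over the annulus with one singular fiber. We write $\Delta$ for the distance between slopes.

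\begin{theorem}\label{main}
Let $X$ be a knot manifold whose outer piece $S$ is Seifert fibered, and suppose that $X$ has a purely cosmetic pair $\alpha,\beta$. Then:
\begin{enumerate}
\item $S$ is a cable space;
\item the fiber slope $\phi$ and the rational longitude $\lambda$ on $\partial X$ satisfy $\Delta(\alpha,\phi)=\Delta(\beta,\phi)=1$ and $\Delta(\lambda,\phi)\le2$;
\item the knot manifold obtained by removing $S$ has a purely cosmetic pair.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cablecor}
Let $J$ be a null-homologous knot in a closed oriented $3$-manifold $Y$ whose exterior is a knot manifold. If $(p,q)\ne(\pm1,2)$, then $C_{p,q}(J)$ has no purely cosmetic pair. If $(p,q)=(\pm1,2)$, then any such pair has the form
\[
\left\{p\,\frac{2n+1}{n},\ p\,\frac{2n+1}{n+1}\right\},\qquad n\ge0,
\]
and $n\in\{0,2\}$ when $Y$ is an integral homology sphere.
\end{cor}

\begin{cor}\label{othercor}
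\leavevmode
\begin{enumerate}
\item A knot manifold that is a graph manifold has no purely cosmetic pair.
\item If the exteriors of $K_1\subset Y_1$ and $K_2\subset Y_2$ are knot manifolds, then $K_1\#K_2\subset Y_1\#Y_2$ has no purely cosmetic pair.
\item If some knot manifold has a purely cosmetic pair, then so does one whose outer piece is hyperbolic.
\end{enumerate}
\end{cor}

We do not prove Conjecture \ref{conj} for every cable knot. In the case left open by Theorem \ref{main}, both fillings are fillings of the exterior of the companion, so the question is no longer about cabling. For example, $\{\infty,1\}$ is purely cosmetic for $C_{1,2}(J)$ exactly when $Y_{1/4}(J)\cong Y$ as oriented manifolds. As far as we know, this has not been ruled out for knots in arbitrary homology spheres. When the homology sphere is an $L$-space, both pairs in Corollary \ref{cablecor} are excluded by \cite{Wu,Gainullin}.

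Like Tao and Ito, we compare JSJ-decompositions. The outline is as follows. We first show that the unoriented manifold $X(\alpha)$ determines $\Delta(\alpha,\phi)$. In $S^3$, this combines with the dimension of Heegaard Floer homology to force the companion to be an $L$-space knot, and a genus bound then gives Theorem \ref{mainS3}. In general, it shows that the two fillings in a purely cosmetic pair differ by a Dehn twist along an incompressible torus, unless we are in the case described by Theorem \ref{main}. The two manifolds may then have identical JSJ-pieces. We distinguish them by following the torus under iteration of a hypothetical homeomorphism.

\section{The JSJ-decompositions of knot manifolds}

\begin{notation*}
All $3$-manifolds are compact and oriented, and $M\cong M'$ means that there is an orientation-preserving homeomorphism. The exterior of $K$ is $E(K)$. For a Seifert manifold $S$, the orbifold Euler characteristic of the base is $\chi(S)$. We write $Q$ for the orientable twisted $I$-bundle over the Klein bottle. For a slope $h$ on an oriented torus, $\delta_h$ is the right-handed Dehn twist about $h$, and also its action on $H_1$.
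\end{notation*}

Call a connected irreducible $3$-manifold \emph{admissible} if its boundary is a non-empty union of incompressible tori, or if it is closed and contains an incompressible torus. We recall the JSJ-decomposition in the following form.

\begin{theorem}[see {\cite[Sections 1.6 and 1.7]{AFW}}]\label{jsj}
An admissible manifold contains a minimal family of disjoint incompressible tori cutting it into hyperbolic and Seifert fibered pieces. This family is unique up to isotopy. A family that cuts the manifold into such pieces, none of them $T^2\times I$, is the minimal one if and only if along no torus do Seifert fibrations of the two adjacent pieces match.
\end{theorem}

We use the following standard facts about Seifert manifolds; see \cite[Section 2.1]{Hatcher}.

\begin{itemize}
\item[(S1)] Let $S$ have non-empty incompressible boundary. Then $\chi(S)\le0$. If $\chi(S)<0$, the fibration is unique up to isotopy. If $\chi(S)=0$, then $S$ is $T^2\times I$ or $Q$. The manifold $Q$ has two fibrations, over $D^2(2,2)$ and over the M\"obius band. Their fiber slopes $h_D,h_M$ are at distance one, and $h_M$ is the rational longitude. Unless we say otherwise, $Q$ carries the first fibration.

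\item[(S2)] Let $(\sigma,\phi)$ be an oriented basis for a boundary torus of $S$, where $\phi$ is the fiber. The fibration extends over the filling along $a\sigma+b\phi$ with $a\ge1$, and $\chi$ increases by $1/a$. The new fiber has order $a$, and its \emph{type} $b/a\in\Q/\Z$ is an invariant of the oriented fibration. If the other boundary tori are filled along fixed slopes other than the fiber, the Euler number is $b/a$ plus a constant.

The filling along $\phi$ is a connected sum of solid tori, one for each other boundary torus, of lens spaces, one for each singular fiber, and of copies of $S^2\times S^1$, which occur unless the base is planar \cite{Heil}.

\item[(S3)] Suppose that a closed oriented manifold has two Seifert fibrations. If one has $\chi\le0$, then they have the same base orbifold, except that one flat manifold fibers over both $S^2(2,2,2,2)$ and the Klein bottle. If the two bases have the same underlying surface, then the Euler numbers are equal, unless this surface is $S^2$ and both fibrations have at most two singular fibers.
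\end{itemize}
In the last statement, \cite[Theorem 2.3]{Hatcher} gives equality up to sign. The sign is determined because a Seifert manifold with non-zero Euler number has no orientation-reversing homeomorphism unless it is a lens space \cite[Section 8]{NR}, and because the lens spaces $L(4n,2n\pm1)$ that fiber over $\mathbb{RP}^2$ have none either.

\begin{definition}
For an admissible manifold $M$, let $\norm{M}$ be its simplicial volume, and let $\kappa(M)=-\sum\chi(S)$, summed over the Seifert fibered JSJ-pieces. The \emph{complexity} of $M$ is $c(M)=(\norm{M},\kappa(M))$. We order complexities lexicographically.
\end{definition}

Both coordinates are non-negative, and they do not depend on the orientation. Simplicial volume is subadditive under gluing along tori, and additive if the tori are incompressible \cite{Thurston,Soma}.

\begin{lemma}\label{additive}
\leavevmode
\begin{enumerate}
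\item If disjoint incompressible tori cut an admissible manifold $M$ into $M_1,\dots,M_k$, then $c(M)=\sum c(M_i)$.
\item If $H$ is a cusped hyperbolic manifold of finite volume and $\alpha$ is a slope on one cusp, then $\norm{H(\alpha)}<\norm{H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut each $M_i$ along its JSJ-tori. The JSJ-decomposition of $M$ is obtained from the result by deleting tori. Each deletion absorbs a copy of $T^2\times I$ or joins matching fibrations, and neither operation changes $\sum\chi(S)$.

(2) This is well known; we recall a proof that covers non-hyperbolic fillings. For large $n$, the orbifold with underlying space $H(\alpha)$ and cone angle $2\pi/n$ along the core is hyperbolic, with volume less than that of $H$ \cite{Thurston,DM}. Let $\widehat H$ be a manifold covering it with finite degree $d$. Then $\widehat H$ maps properly to $H(\alpha)$ with degree $d$, so $d\norm{H(\alpha)}\le\norm{\widehat H}<d\norm{H}$.
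\end{proof}

We also need three identities for Dehn twists.

\begin{lemma}\label{twists}
Let $h,h'$ be slopes on a torus and let $k\neq0$.
\begin{enumerate}
\item For $g\in SL_2(\Z)$, we have $\tr(\delta_h^kg)=\tr g\pm k\Delta(h,gh)$.
\item $\tr(\delta_h^k\delta_{h'}^{-k})=2+k^2\Delta(h,h')^2$.
\item If $A\in GL_2(\Z)$ has determinant $-1$, then $A^2\ne\pm\delta_h^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two follow by computing in a basis that contains $h$. In the third, $A^2=I+(\tr A)A$ has trace $2+(\tr A)^2$. This is $\pm2$ only if $A^2=I$.
\end{proof}

Let $N$ be a disjoint union of admissible manifolds with non-empty boundary, none of them $T^2\times I$. Let $\theta$ be an orientation-preserving self-homeomorphism of $N$. It permutes the boundary tori. For each cycle $O$ of this permutation, choose a torus in $O$, and let $g_O$ be the action of $\theta^{\abs O}$ on its first homology. We call $g_O$ the \emph{holonomy} of $O$.

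If the adjacent JSJ-piece is hyperbolic, then $g_O$ has finite order by Mostow rigidity, and we set $j_O=0$. If it is Seifert fibered with fiber slope $h$, then $g_O$ preserves $h$ by (S1). In this case we define $j_O$ by $g_O=\pm\delta_h^{j_O}$, using the boundary orientation.

\begin{lemma}\label{holonomy}
\leavevmode
\begin{enumerate}
\item $\sum_Oj_O=0$.
\item Every root of unity has even multiplicity as a root of $\prod_O\det(t^{\abs O}I-g_O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma$ be the disjoint union of the Seifert fibered JSJ-pieces. After isotopy, $\theta$ induces a fiber-preserving homeomorphism of $\Sigma$. Define $j_O$ as above for every cycle $O$ of boundary tori of $\Sigma$. If $O$ comes from JSJ-tori of $N$, its holonomy also preserves the structure on the other side. Thus it has finite order or preserves a second slope, and $j_O=0$. It therefore suffices to show that the sum over all cycles of $\partial\Sigma$ vanishes.

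On one torus of each cycle $O$, choose a slope $s$ at distance one from the fiber. On the other tori, use $\theta s,\dots,\theta^{\abs O-1}s$. Fill $\Sigma$ along all these slopes and add up the Euler numbers of the components. This number is unchanged if we apply $\theta$ to the system of slopes. But doing so only replaces each $s$ by $\delta_h^{j_O}s$. By (S2), the number changes by $\pm\sum j_O$.

(2) The product is the characteristic polynomial of $\theta_*$ on $H_1(\partial N;\Q)$. The kernel $L$ of the map to $H_1(N;\Q)$ is an invariant Lagrangian subspace, and the quotient by $L$ is dual to $L$. So the multiplicity of $\zeta$ is the sum of the multiplicities of $\zeta$ and $\zeta^{-1}$ on $L$. These are equal when $\zeta^{-1}=\bar\zeta$.
\end{proof}

Part (2) is a condition of Fox--Milnor type. We use it to exclude rotations of cusps. Ren \cite[Proposition 2.2]{RenFam} excludes such a rotation, for an isometry permuting all cusps cyclically, by a different argument.

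\section{JSJ-decompositions and Dehn fillings}

\subsection*{The distance to the fiber}
Let $X$ be a knot manifold whose outer piece $S$ is Seifert fibered, and suppose that $S\ne X$. Then $\chi(S)<0$, so the fiber slope $\phi$ on $\partial X$ is well defined.

If $S$ is a cable space, let $q$ be the order of its singular fiber, let $X'$ be the knot manifold obtained by removing $S$, and let $\phi'$ be the fiber slope of $S$ on $\partial X'$. By Gordon's description of the fillings of a cable space \cite[Lemma 7.2]{Gordon83},
\begin{equation}\label{cablefill}
X(\phi)=X'(\phi')\#L,\qquad X(\alpha)=X'(\alpha')\quad\text{if }\Delta(\alpha,\phi)=1.
\end{equation}
Here $L$ is a lens space of order $q$, and $\alpha'$ is the meridian of the solid torus $S(\alpha)$. We have $\Delta(\alpha',\phi')=q$. The map $\alpha\mapsto\alpha'$ is injective, since $S$ is a rational homology cobordism between its boundary tori.

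Call a slope $\alpha$ \emph{degenerate} if $\alpha=\phi$, or if $S$ is a cable space and $\Delta(\alpha,\phi)=1$.

\begin{lemma}\label{structure}
Let $X$, $S$ and $\phi$ be as above.
\begin{enumerate}
\item If $\alpha$ is not degenerate, then $X(\alpha)$ is admissible, the JSJ-tori of $X$ are incompressible in it, and $c(X(\alpha))=c(X)-(0,1/\Delta(\alpha,\phi))$.
\item If $\alpha$ is degenerate and $X(\alpha)$ is admissible, then $X(\alpha)$ is a Dehn filling of a knot manifold that is a component of the closure of $X\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The manifold $S(\alpha)$ is Seifert fibered and is not a solid torus. Hence it is irreducible with incompressible boundary. Now apply (S2) and Lemma \ref{additive}.

(2) If $\alpha\ne\phi$, use \eqref{cablefill}. Otherwise, $S(\phi)$ is the connected sum described in (S2). As $X(\phi)$ contains no non-separating sphere, the solid torus summands are attached to distinct components $X_1,\dots,X_k$ of the closure of $X\setminus S$, each with connected boundary. Thus $X(\phi)$ is a connected sum of lens spaces and of fillings of the $X_i$. Since it is admissible, it equals one of these fillings.
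\end{proof}

\begin{lemma}\label{drop}
If $X$ is any knot manifold and $X(\alpha)$ is admissible, then $c(X(\alpha))<c(X)$.
\end{lemma}

\begin{proof}
We use induction on the number of JSJ-tori. If the outer piece is hyperbolic, the simplicial volume drops by Lemma \ref{additive}(2) and subadditivity. If $X$ is Seifert fibered, then filling along the fiber gives a reducible manifold, and any other filling increases $\chi$. In the remaining case we apply Lemma \ref{structure}. For non-degenerate $\alpha$ the claim is immediate. For degenerate $\alpha$, the manifold $X(\alpha)$ is a filling of a knot manifold $X_1\subset X$ with fewer JSJ-tori, and $c(X(\alpha))<c(X_1)\le c(X)$.
\end{proof}

\begin{prop}\label{distance}
Let $X$ be a knot manifold whose outer piece $S\neq X$ is Seifert fibered, with fiber slope $\phi$. If $X(\alpha)$ and $X(\beta)$ are homeomorphic, with either orientation, then $\Delta(\alpha,\phi)=\Delta(\beta,\phi)$.
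\end{prop}

\begin{proof}
If neither slope is degenerate, this follows from Lemma \ref{structure}(1).

Suppose that only $\alpha$ is degenerate. Then $X(\beta)$ is admissible, and hence so is $X(\alpha)$. By Lemma \ref{structure}, $X(\alpha)$ is a filling of a knot manifold $X_1$ that lies in $X(\beta)$ with incompressible boundary. Lemmas \ref{drop} and \ref{additive} give $c(X(\alpha))<c(X_1)\le c(X(\beta))$, a contradiction.

Suppose that both slopes are degenerate and the distances differ. Then $S$ is a cable space, and we may assume that $\Delta(\alpha,\phi)=1$ and $\beta=\phi$. Let $\ell$ be a prime dividing $q$. Since $\Delta(\alpha',\phi')=q$, the slopes $\alpha'$ and $\phi'$ span the same line in $H_1(\partial X';\Z/\ell)$. So $X'(\alpha')$ and $X'(\phi')$ have isomorphic first homology with $\Z/\ell$ coefficients. By \eqref{cablefill}, that of $X(\phi)$ has dimension one more than that of $X(\alpha)$, a contradiction.
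\end{proof}

\subsection*{Regluing along a torus}
The next proposition is the main step toward Theorem \ref{main}.

\begin{prop}\label{reglue}
Let $Y$ be a closed manifold that is cut by a family $\TT$ of incompressible tori into hyperbolic and Seifert fibered pieces, none of them $T^2\times I$. Let $T\in\TT$ have sides $T^\pm$ in the pieces $M_\pm$, which may coincide, and let $\iota\colon T^+\to T^-$ be the gluing map. Suppose that no fibrations match along any other torus of $\TT$. Let $\phi$ be a slope on $T^-$ that is not the fiber slope of any fibration of $M_-$. Let $Y'$ be obtained by replacing $\iota$ with $\iota'=\delta_\phi^k\iota$, where $k\ne0$. Then $Y\not\cong Y'$.
\end{prop}

\begin{proof}
Suppose that $f\colon Y\to Y'$ is an orientation-preserving homeomorphism. In each manifold, the JSJ-tori are $\TT$ if no fibrations match along $T$, and $\TT\setminus\{T\}$ otherwise. Indeed, if the piece created by deleting $T$ has boundary, then it has $\chi<0$ and its fibration is unique, so no new match appears. Counting tori, we see that $T$ is a JSJ-torus in both manifolds or in neither.

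\emph{Case 1: $T$ is a JSJ-torus in both.} After isotopy, $f$ permutes $\TT$. Let $n$ be the length of the orbit of $T$. Cutting $Y$ or $Y'$ along this orbit gives the same manifold $N$, and $f$ induces an orientation-preserving self-homeomorphism $\theta$ of $N$. Regard $\iota$ and $\iota'$ as the gluing involutions of $H_1(\partial N)$. Then $\theta\iota=\iota'\theta$. The two involutions agree on the other tori in the orbit, so
\begin{equation}\label{intertwine}
\theta^n\iota=\iota'\theta^n\quad\text{on }H_1(T^+)\oplus H_1(T^-).
\end{equation}

First suppose that $\theta^n$ preserves $T^+$ and $T^-$. Then $\partial N$ consists of two cycles of length $n$, with holonomies $g_\pm$. Put $g=\iota g_+\iota^{-1}$, acting on $H_1(T^-)$. By \eqref{intertwine},
\[
g_-=\delta_\phi^kg.
\]
Suppose that one of $g,g_-$ has order $3$, $4$ or $6$. Its factor in Lemma \ref{holonomy}(2) has simple roots, all of them roots of unity. These must also be roots of the other factor, so $g$ and $g_-$ have the same eigenvalues. Lemma \ref{twists}(1) then shows that $g$ fixes the slope $\phi$, which is impossible for a matrix of order $3$, $4$ or $6$.

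Hence each holonomy is $\pm I$ or comes from a Seifert fibered piece. By Lemma \ref{holonomy}(1), the two twisting numbers are $j_-=j$ and $j_+=-j$ for some $j$. If $j=0$, then $\delta_\phi^k=\pm I$, which is false. If $j\ne0$, both pieces are Seifert fibered, with fiber slopes $h_\pm$, and $h_-\ne\iota h_+$. Since $\iota$ reverses the boundary orientations,
\[
\delta_\phi^k=g_-g^{-1}=\pm\delta_{h_-}^{\,j}\delta_{\iota h_+}^{-j}.
\]
This contradicts Lemma \ref{twists}(2).

Now suppose that $\theta^n$ exchanges $T^+$ and $T^-$. Then $\partial N$ is a single cycle. By the two parts of Lemma \ref{holonomy}, its holonomy is $\pm I$. Let $u\colon H_1(T^+)\to H_1(T^-)$ and $w\colon H_1(T^-)\to H_1(T^+)$ be induced by $\theta^n$. The map $A=u\iota^{-1}$ of $H_1(T^-)$ has determinant $-1$. By \eqref{intertwine}, $w=\iota^{-1}\delta_\phi^{-k}A$. So the holonomy is $uw=A\delta_\phi^{-k}A$, and $A^2=\pm\delta_\phi^k$. This contradicts Lemma \ref{twists}(3).

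\emph{Case 2: $T$ is a JSJ-torus in neither.} In each manifold, some fiber slope $h_+$ of $M_+$ is glued to some fiber slope $h_-$ of $M_-$. The same pair $(h_+,h_-)$ cannot be matched in both, since then $\delta_\phi^k$ would fix $h_-\ne\phi$. By (S1), at least one of $M_\pm$ is $Q$.

If exactly one is $Q$, then $Y$ and $Y'$ use different fibrations of $Q$. The piece $M_+\cup M_-$ has $\chi<0$, and it has two more singular fibers in one manifold than in the other. The other JSJ-pieces agree. So the total numbers of singular fibers differ, a contradiction.

Suppose that both pieces are $Q$. The pair $(h_M,h_M)$ is matched exactly when the first Betti number is positive. It is not matched in both manifolds, so it is matched in neither. The pair $(h_D,h_D)$ gives a fibration over $S^2(2,2,2,2)$, and the two mixed pairs give fibrations over $\mathbb{RP}^2(2,2)$. By (S3), one mixed pair is matched in $Y$ and the other in $Y'$. Exchanging $Y$ and $Y'$ if necessary, we have $\iota h_M=h_D$ and $\iota'h_D=h_M$.

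Identify both pieces with one oriented copy of $Q$, and use the basis $(h_M,h_D)$. The gluing maps have determinant $-1$, so
\[
\iota=\pm\begin{pmatrix}0&1\\1&j\end{pmatrix},\qquad
(\iota')^{-1}=\pm\begin{pmatrix}0&1\\1&j'\end{pmatrix}
\]
for some integers $j,j'$. Exchanging the two pieces shows that $Y'$ is also obtained by gluing with $(\iota')^{-1}$. The Euler number of the fibration over $\mathbb{RP}^2(2,2)$ is a constant plus $\pm j$, so $j=j'$ by (S3). Thus $\delta_\phi^k\iota=\pm\iota^{-1}$, which contradicts Lemma \ref{twists}(3).
\end{proof}

\subsection*{Seifert fibered exteriors}
The following lemma can be extracted from \cite{Rong,Matignon}. We include a short proof.

\begin{lemma}\label{seifert}
A Seifert fibered knot manifold $X$ has no purely cosmetic pair.
\end{lemma}

\begin{proof}
Let $\phi$ be the fiber slope. By (S2), $X(\phi)$ is reducible, and the other fillings are Seifert fibered. The only reducible closed Seifert manifolds are $S^2\times S^1$ and $\mathbb{RP}^3\#\mathbb{RP}^3$, and $X(\phi)$ is one of these only if $X=Q$. With our convention for $Q$, we then have $X(\phi)=\mathbb{RP}^3\#\mathbb{RP}^3$. This manifold does not fiber over a sphere, while the other fillings of $Q$ do. So $\phi$ belongs to no purely cosmetic pair.

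Let $\alpha,\beta$ be such a pair. The two fillings fiber over the same underlying surface and have different Euler numbers. By (S3), $X$ fibers over $D^2(a_1,a_2)$ with $a_1,a_2\ge2$, and $\Delta(\alpha,\phi)=\Delta(\beta,\phi)=1$. Hence the Euler numbers differ by a non-zero integer. A filling with Euler number $e$ has first homology of order $a_1a_2\abs e$, where $0$ means infinite. So the Euler numbers are $\pm e$, with $2e$ a positive integer.

By \cite[Proposition 6.1.1]{Lescop}, the Casson--Walker invariant of the filling with Euler number $e$ is a universal non-zero multiple of
\[
\frac1e\left(\frac1{a_1^2}+\frac1{a_2^2}\right)+e-3\operatorname{sign}(e)+D,
\]
where $D$ depends only on the types of the two singular fibers. Equality of the invariants for $e$ and $-e$ gives $a_1^{-2}+a_2^{-2}=e(3-e)$. The left side lies in $(0,1/2]$. The right side is at least $5/4$ or at most $0$, a contradiction.
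\end{proof}

\section{Heegaard Floer homology of surgeries on cable knots}

For a knot $K$ in $S^3$, put $\nu_K=2\tau(K)-\varepsilon(K)$, where $\tau$ and $\varepsilon$ are the concordance invariants of Ozsv\'ath--Szab\'o and Hom. We use $\Z/2$ coefficients.

\begin{theorem}[{\cite[Proposition 9.6]{OSrat}, \cite[Proposition 15]{Hanselman}}]\label{rank}
There is an integer $\rho_K$ such that, for all coprime $m>0$ and $n$,
\[
\dim\widehat{HF}(S^3_{m/n}(K))=\abs{m-n\nu_K}+\abs n\rho_K.
\]
\end{theorem}

This dimension is at least $m$ and congruent to $m$ modulo $2$. Hence $\rho_K\ge\abs{\nu_K}$ and $\rho_K\equiv\nu_K\pmod2$. If $K$ is non-trivial, then $\rho_K>0$, since only the unknot has both positive and negative $L$-space surgeries. If $\rho_K=\nu_K>0$, then $K$ has a positive $L$-space surgery. In that case $K$ is fibered, $\varepsilon(K)=1$ and $\nu_K=2g(K)-1$; see \cite{OSlens,Ni}. Theorem \ref{rank} was applied to chirally cosmetic surgeries by Varvarezos \cite{Varvarezos}.

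\begin{theorem}[Hom \cite{Hom}]\label{hom}
Let $K=C_{p,q}(J)$. If $\varepsilon(J)=\pm1$, then $\varepsilon(K)=\varepsilon(J)$ and $\tau(K)=q\tau(J)+(q-1)(p\mp1)/2$. If $\varepsilon(J)=0$, then $\tau(J)=0$, and $K$ has the same $\tau$ and $\varepsilon$ as $T_{p,q}$.
\end{theorem}

For $p>0$, it follows that
\begin{equation}\label{nucable}
\begin{aligned}
\nu_K&=q\nu_J+(q-1)p&&\text{if }\varepsilon(J)\ne0,\\
\nu_K&\ge(q-1)p-q\quad\text{and}\quad\nu_J=0&&\text{if }\varepsilon(J)=0.
\end{aligned}
\end{equation}

\begin{lemma}\label{floer}
Let $K=C_{p,q}(J)$, where $J$ is non-trivial and $p>0$.
\begin{enumerate}
\item $\rho_K+\nu_K>pq$.
\item If $\rho_K=\nu_K<pq$, then $J$ has a positive $L$-space surgery and $p>q(2g(J)-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu_K\ge pq$, then (1) follows from $\rho_K\ge\nu_K$. So assume that $\nu_K<pq$. By \cite[Corollary 7.3]{Gordon83}, surgery on $K$ with slope $(npq+1)/n$ equals surgery on $J$ with slope $(npq+1)/(nq^2)$. Apply Theorem \ref{rank} to both, divide by $n$, and let $n\to\infty$. We obtain
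\[
pq-\nu_K+\rho_K=q\abs{p-q\nu_J}+q^2\rho_J,
\]
and therefore
\begin{equation}\label{excess}
\rho_K-\nu_K\ge q^2(\rho_J-\nu_J).
\end{equation}
If $\varepsilon(J)\ne0$, then \eqref{nucable} and $q^2\ge2q$ give
\[
\rho_K+\nu_K\ge2q(\rho_J-\nu_J)+2q\nu_J+2(q-1)p=2q\rho_J+2(q-1)p>pq.
\]
If $\varepsilon(J)=0$, then $\rho_J$ is even and positive, so
\[
\rho_K+\nu_K\ge2q^2+2(q-1)p-2q>pq.
\]
This proves (1). In (2), inequality \eqref{excess} forces $\rho_J=\nu_J$. So $J$ has a positive $L$-space surgery and $\nu_J=2g(J)-1$. By \eqref{nucable}, the inequality $\nu_K<pq$ reads $p>q\nu_J$.
\end{proof}

Part (2) is a form of Hom's criterion for $L$-space cables \cite{HomL}.

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mainS3}]
Taking mirror images, we may assume that $p>0$. If the outer piece of $E(J)$ is Seifert fibered, its fiber slope is integral or meridional \cite{Budney}, and so differs from $p/q$. Hence the outer piece of $E(K)$ is the cable space, whose fiber slope on $\partial E(K)$ is $pq$.

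Suppose that $r\neq s$. By considering first homology, we can write $r=m/n$ and $s=m/n'$ with $m>0$ and $n>n'$. Proposition \ref{distance} gives $\abs{npq-m}=\abs{n'pq-m}$. Call this number $a$. Then
\begin{equation}\label{sym}
(n+n')pq=2m,\qquad(n-n')pq=2a,
\end{equation}
and in particular $n>\abs{n'}$. Put $F(t)=\abs{m-t\nu_K}+\abs t\rho_K$. By Theorem \ref{rank}, $F(n)=F(n')$.

\emph{Step 1: $n'\ge0$.} Suppose that $n'<0$. If $\nu_K<0$, then
\[
F(n)=m+n(\rho_K+\abs{\nu_K})>m+\abs{n'}(\rho_K+\abs{\nu_K})\ge F(n').
\]
If $\nu_K\ge0$, then $F(n)\ge n(\rho_K+\nu_K)-m$ and $F(n')=m-n'(\rho_K+\nu_K)$. By Lemma \ref{floer}(1) and \eqref{sym},
\[
F(n)-F(n')\ge(n+n')(\rho_K+\nu_K)-2m>0.
\]
Both cases are impossible.

\emph{Step 2: the companion.} The function $F$ is non-decreasing for $t\ge0$, so it is constant on $[n',n]$. This requires $\rho_K=\nu_K$ and $n\nu_K\le m$. By \eqref{sym} we have $npq>m$, so $\nu_K<pq$. Lemma \ref{floer}(2) shows that $J$ has a positive $L$-space surgery, hence is fibered, and that
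\begin{equation}\label{genus}
p>q(2g(J)-1).
\end{equation}
In particular, $a\ge p\ge3$.

\emph{Step 3: the JSJ-pieces.} We have $S^3_r(K)=E(J)\cup P$ and $S^3_s(K)=E(J)\cup P'$, where $P$ and $P'$ fiber over $D^2(q,a)$. In both manifolds the JSJ-tori are those of $E(K)$. On $\partial E(J)$, the fiber slope of $P$ and $P'$ is $p/q$. Their rational longitudes are $m/(nq^2)$ and $m/(n'q^2)$ respectively \cite[Lemma 3.3]{Gordon83}. Let $f\colon S^3_r(K)\to S^3_s(K)$ be a homeomorphism that respects the JSJ-decompositions.

Suppose that $f(P)=P'$. Then $f$ restricts to a homeomorphism of $E(J)$. Up to an overall sign, it acts on the meridian and longitude by $\mu\mapsto\mu+x\lambda$ and $\lambda\mapsto\pm\lambda$. It preserves the slope $p/q$, so $px\pm q=q$. Since $p\ge3$ is coprime to $q$, we have $x=0$ and the sign is positive. Thus $f$ fixes every slope. Comparing the rational longitudes of $P$ and $P'$ gives $n=n'$, a contradiction.

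Hence $f(P)$ is a JSJ-piece of $E(J)$. It has connected boundary, so it is the exterior of $J$ or of a companion of $J$. This knot must be a torus knot $T_{q,\pm a}$. Then $q$ is coprime to $a$ and divides $2a$ by \eqref{sym}, so $q=2$. A fibered knot has non-zero winding number in each companion, so Schubert's inequality gives $g(J)\ge(a-1)/2$. With \eqref{genus}, we get
\[
a\ge p>4g(J)-2\ge2a-4.
\]
Therefore $a=p=3$ and $g(J)=1$. So $J$ is the right-handed trefoil, $n-n'=1$, and $m=3(n+n')$ is odd.

Now each manifold has two JSJ-pieces, with $f(P)=E(J)$ and $f(E(J))=P'$. The map $f$ takes fiber slopes to fiber slopes and rational longitudes to rational longitudes. For $E(J)$ these slopes are $6$ and $0$. Hence
\[
\Delta\left(6,\frac m{4n}\right)=\Delta\left(\frac32,0\right)=\Delta\left(6,\frac m{4n'}\right).
\]
This says that $\abs{m-24n}=\abs{m-24n'}=3$, which is impossible for $n\ne n'$.
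\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{seifert}, $S\ne X$. By Proposition \ref{distance}, we can write $\alpha=a\sigma+b\phi$ and $\beta=a\sigma+b'\phi$, with $a\ge1$ and $b\ne b'$. Suppose that these slopes are not degenerate.

We claim that $b\equiv b'\pmod a$. If $\chi(S(\alpha))=0$, then $a\le2$ by (S1), and this is automatic. If $\chi(S(\alpha))<0$, then Theorem \ref{jsj} shows that the JSJ-tori of $X(\alpha)$ and $X(\beta)$ are those of $X$. The types of the singular fibers in the JSJ-pieces, counted with multiplicity, are invariants of the oriented manifold. The two lists agree apart from the cores of the fillings. So $b/a=b'/a$ in $\Q/\Z$, which proves the claim.

Thus $\beta$ is the image of $\alpha$ under a non-zero power of $\delta_\phi$. Choose a vertical annulus in $S$ from $\partial X$ to another boundary torus $T$. Twisting along it shows that $X(\beta)$ is obtained from $X(\alpha)$ by regluing along $T$ with $\delta_\phi^k$, for some $k\ne0$. Since $T$ is a JSJ-torus of $X$, the slope $\phi$ on $T$ is not a fiber slope of the piece on the far side. There are three possibilities.

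If $S(\alpha)$ is not $T^2\times I$, let $\TT$ consist of the JSJ-tori of $X$. Either $S(\alpha)$ has a unique fibration, or it is $Q$ and $T$ is its whole boundary. So no fibrations match along the other tori, and Proposition \ref{reglue} gives a contradiction.

If $S(\alpha)=T^2\times I$ and its ends are distinct JSJ-tori of $X$, delete the one other than $T$ from $\TT$. Proposition \ref{reglue} again gives a contradiction.

If $S(\alpha)=T^2\times I$ and its ends are glued together, the two fillings are torus bundles. Their monodromies are $g$ and $\delta_\phi^kg$, where $g$ does not fix the slope $\phi$. The traces differ by Lemma \ref{twists}(1). But the trace is an invariant of the manifold: it is $2$ if the first Betti number exceeds one, and otherwise the fibration over the circle is unique. This is a contradiction.

So the slopes are degenerate, which means that $S$ is a cable space and $a=1$. By \eqref{cablefill}, $\alpha',\beta'$ is a purely cosmetic pair on $X'$.

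It remains to bound $\Delta(\lambda,\phi)$. The filling $X(\lambda)$ has larger first Betti number than every other filling. For $\gamma\ne\lambda$, the order of the torsion subgroup of $H_1(X(\gamma))$ is a fixed multiple of $\Delta(\gamma,\lambda)$. Hence $\Delta(\alpha,\lambda)=\Delta(\beta,\lambda)$, and $\alpha-\beta$ or $\alpha+\beta$ is a multiple of $\lambda$. These classes have intersection numbers $0$ and $\pm2$ with $\phi$. So $\Delta(\lambda,\phi)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cablecor}]
The exterior of $C_{p,q}(J)$ is a knot manifold whose outer piece contains the cable space. It has $\phi=pq$ and $\lambda=0$. If there is a purely cosmetic pair, Theorem \ref{main} gives $\abs{pq}\le2$, so $(p,q)=(\pm1,2)$. Reversing the orientation of $Y$ if necessary, we take $p=1$. The two slopes have the same numerator $m>0$ and are at distance one from the slope $2$. So they are $m/n$ and $m/(n+1)$, with $m=2n+1$.

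Let $Y$ be an integral homology sphere and let $m>1$. By \cite[Lemma 2.22]{BL}, the total Casson--Gordon invariant of $m/n$-surgery is $-4m\,s(n,m)$ plus a term independent of $n$, where $s$ is the Dedekind sum. Hence $s(n,m)=s(n+1,m)=-s(n,m)$. Since $-2n\equiv1\pmod m$, we obtain
\[
0=s(2,m)=\frac{(m-1)(m-5)}{24m}.
\]
Thus $m=5$ and $n=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{othercor}]
Given a knot manifold with a purely cosmetic pair, apply Theorem \ref{main} for as long as the outer piece is Seifert fibered. Each application removes one JSJ-piece and leaves a knot manifold with a purely cosmetic pair. The process therefore ends at a hyperbolic outer piece. This proves (1) and (3).

In (2), the exterior is the union of $E(K_1)$, $E(K_2)$ and the product of a pair of pants with a circle. Its outer piece contains this product, so it is Seifert fibered with $\chi\le-1$. A cable space has $\chi>-1$, so Theorem \ref{main} applies.
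\end{proof}

\end{document}
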